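\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{deff}{Definition}
\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{corr}{Corollary}
\newtheorem{exa}{Example}
\newtheorem{rema}{Remark}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\head}[2]{\vspace{1cm}\centerline{\Large #1}\nopagebreak
\vspace{0.2cm}\centerline{\Large #2}\nopagebreak\vspace{0.3cm}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\Large Schr\"odinger Operators on Graphs with Infinitely Many Tails:}
\vspace{0.2cm}
\centerline{\Large Symplectic Geometry and Recurrence}

\vspace{0.6cm}

{\bf Introduction}. S.P.Novikov \cite{N97,N99} observed that the Wronskian of two solutions of a Schr\"odinger equation on a graph is a 1-cycle. His main application, Theorem 3 of \cite{N99}, concerns a finite graph with $k$ half-lines (tails) attached. For every $\lambda$, the asymptotic values of the solutions of $L\psi=\lambda\psi$ form a Lagrangian plane $T_\lambda$. As a consequence, the scattering matrix is unitary and symmetric.

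This theorem was extended in \cite{N98} to higher order operators and periodic tails. For metric graphs see \cite{GP,KS,H}, and for later work on discrete graphs see \cite{VB,CG,PS}. In these papers finitely many tails are attached to a finite graph. Infinitely many channels have been studied when the operator near infinity is a fixed model: a homogeneous tree \cite{CT}, a lattice \cite{AIM}, the regular comb \cite{DJ}.

Here we attach tails to an arbitrary set of vertices (nests) of an arbitrary locally finite graph (the basis). No asymptotic behavior is prescribed for the coefficients on the basis. The topological argument no longer applies, because a cycle can now run to infinity without entering any tail. We find necessary and sufficient conditions for its conclusion to remain true.

{\bf The Lagrangian property holds for all operators and all $\lambda$ if and only if every ray of the basis contains an edge joining two nests} (Theorem 2). For an infinite basis this condition is destroyed by subdividing the edges. Our main result describes what survives subdivision. {\bf The Lagrangian property and the unitarity of scattering hold for almost all $\lambda$, for all operators on all subdivisions, if and only if the graph is parabolic} (Theorems 1 and 4). If the valencies are bounded and every vertex is a nest, parabolic means that the random walk on the basis is recurrent. So the answer is positive for the lattice $\mathbb Z^2$ with tails and negative for $\mathbb Z^3$.

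We also find how large the set of exceptional $\lambda$ in the scattering zone can be. For a finite basis it is empty, which is Novikov's theorem. For an infinite parabolic basis it lies in a countable union of compact null sets, and it can contain any such union (Theorem 3). In all other cases it can have full measure.

Parabolicity is understood in the sense of the extremal length of Duffin \cite{D}, in the vertex form used by He and Schramm \cite{HS}. Estimating solutions on average over the energy is a familiar method in one dimension, see \cite{LS}. Our counterexamples send different energies along different rays; finite graphs which sort a few energies were built in \cite{CGNRW}. We use the exponential representation of reflectionless functions (see \cite{PR}) and the replacement of edges by their Weyl matrices (see \cite{EKMN}).

\head{Graphs with Infinitely Many Tails}{Wronskians and Duality}

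Let $\Gamma'$ be a connected locally finite graph without loops or multiple edges, and let $J$ be a nonempty set of its vertices. A {\bf ray} is a one-sided infinite path in $\Gamma'$ without repeated vertices. We write $(f,g)=\sum_x f_xg_x$, with no complex conjugation, and $I=(-2,2)$.

\begin{deff}
The {\bf Graph with Tails} $\Gamma$, with {\bf Basis} $\Gamma'$ and {\bf Nests} $J$, is obtained by attaching to every $j\in J$ a half-line with vertices $j=(j,0),(j,1),\ldots$. A {\bf Subdivision} of $\Gamma$ is obtained by replacing the edges of $\Gamma'$ by finite paths. It has the same nests and tails.
\end{deff}

We consider operators with real coefficients
$$(L\psi)_x=\sum_{y\sim x}b_{xy}\psi_y+V_x\psi_x,\qquad b_{xy}=b_{yx},$$
such that $b=1$ on the edges of the tails and $V=0$ outside $\Gamma'$. We put $b_{xy}=0$ if $xy$ is not an edge. The part of the matrix $L$ belonging to $\Gamma'$ is denoted by $L'$.

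\begin{deff}
The operator $L$ is {\bf Admissible} if the matrix $(b_{xj})_{x\in\Gamma',\,j\in J}$ defines a bounded operator $\ell^2(J)\to\ell^2(\Gamma')$. Its norm is denoted by $B$.
\end{deff}

By ``all operators'' in the Introduction we meant all admissible ones. There is no restriction on the potential in the basis, nor on the edges which do not touch a nest. Every operator bounded in $\ell^2(\Gamma)$ is admissible. The setting of \cite{N99} is that of a finite basis, enlarged so as to contain the domain of interaction and an initial piece of each tail. (An operator on edges is an operator on the vertices of the line graph.)

A solution of $L\psi=\lambda\psi$ on $\Gamma$ is the same thing as a function $\psi$ on $\Gamma'$ such that $(\lambda-L')\psi$ vanishes outside $J$. In the tails it is determined by the values $q_j=\psi_{(j,0)}$ and $p_j=\psi_{(j,1)}$, which are given by
\begin{equation}\label{data}
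q=\psi|_J,\qquad p=(\lambda-L')\psi .
\end{equation}

\begin{deff}
The {\bf Asymptotic Symplectic Space} is the complex space $H=\ell^2(J)\oplus\ell^2(J)$, with the sum of the Wronskians in the tails as its form:
$$\langle(q,p),(q',p')\rangle=(q,p')-(p,q').$$
The {\bf Space of Scattering Data} $T_\lambda$ consists of the vectors of $H$ which have the form (\ref{data}). It is {\bf Lagrangian} if it equals its skew-orthogonal complement $T_\lambda^\perp$.
\end{deff}

As in \cite{N99}, nothing is required of $\psi$ inside the basis. Let $T^0_\lambda\subset T_\lambda$ consist of the data of those solutions which have finite support in $\Gamma'$. The next two lemmas adapt the classical arguments of Toeplitz and von Neumann.

\begin{lem}\label{dual}
We have $T_\lambda=(T^0_\lambda)^\perp$. Hence $T_\lambda$ is closed, it contains $T_\lambda^\perp=\overline{T^0_\lambda}$, and it is Lagrangian iff the form vanishes on it.
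\end{lem}

Proof. Put $A=\lambda-L'$. The identity $(\psi,A\phi)=(A\psi,\phi)$ for finitely supported $\phi$ shows that $T_\lambda\subset(T_\lambda^0)^\perp$. Conversely, let $(q,p)\in(T_\lambda^0)^\perp$. For finitely supported $c$ on $J$ and $\phi$ on $\Gamma'$, assign to the function $c+A\phi$ the number $(q,c)+(p,\phi|_J)$. This is well defined, because $c+A\phi=0$ implies $(\phi|_J,-c)\in T^0_\lambda$. Extend this linear functional to all finitely supported functions on $\Gamma'$. The extension is the pairing with some function $\psi$, and $\psi$ satisfies (\ref{data}). The lemma is proved.

\medskip
For real $\lambda$ the space $T_\lambda$ is invariant under complex conjugation. We call the number
$$\frac1{2i}\langle(\bar q,\bar p),(q,p)\rangle=\im(\bar q,p)$$
the {\bf Current} of the vector $(q,p)$. By Lemma \ref{dual} and polarization, for real $\lambda$ the space $T_\lambda$ is Lagrangian iff the current vanishes on it.

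In the scattering zone $I$ we write $\lambda=2\cos\kappa$ with $0<\kappa<\pi$, and $\psi_{(j,n)}=\alpha_je^{in\kappa}+\beta_je^{-in\kappa}$. The amplitudes $\alpha,\beta\in\ell^2(J)$ are coordinates in $H$. In these coordinates the form equals $2i\sin\kappa\,[(\beta,\alpha')-(\alpha,\beta')]$, and
\begin{equation}\label{cur}
\im(\bar q,p)=\sin\kappa\,(\|\alpha\|^2-\|\beta\|^2).
\end{equation}

\begin{lem}\label{crit}
1. Let $\im\lambda\ge0$. If $T_\lambda$ contains no nonzero vector of the form $(q,-iq)$, then $T_\lambda$ and $T_{\bar\lambda}$ are Lagrangian.

2. Let $\lambda\in I$. Then $T_\lambda$ is Lagrangian iff it is the graph $\beta=S(\lambda)\alpha$ of a unitary operator in $\ell^2(J)$. In this case $S^t=S$.
\end{lem}

Proof. 1. On $T^0_\lambda$ we have $\im(\bar q,p)=\im\lambda\,\|\psi\|^2\ge0$, and so $\|p+iq\|^2\ge\|p\|^2+\|q\|^2$. Therefore the map $(q,p)\mapsto p+iq$ sends $\overline{T^0_\lambda}$ onto a closed subspace of $\ell^2(J)$. If $r$ annihilates this subspace, then $(r,-ir)\in(T^0_\lambda)^\perp=T_\lambda$, so $r=0$. Thus the map is surjective on $\overline{T^0_\lambda}$ and injective on $T_\lambda$, and these two spaces coincide. Conjugation gives the claim for $\bar\lambda$.

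2. Let $T_\lambda$ be Lagrangian. By (\ref{cur}) it is the graph of an isometry with closed domain. If $r$ annihilates the domain, the vector $\alpha=0$, $\beta=r$ lies in $T_\lambda^\perp=T_\lambda$, so $r=0$. Conjugation sends $(\alpha,\beta)$ to $(\bar\beta,\bar\alpha)$, so the isometry is onto. The vanishing of the form means that $S^t=S$. The converse follows from (\ref{cur}). The lemma is proved.

\medskip
For bounded $L$ there is a second definition of scattering, by limiting absorption, which does not presuppose the Lagrangian property. For $\im z>0$ write $z=\zeta+\zeta^{-1}$ with $|\zeta|<1$. Let $Q(z)$ be the compression of $(z-L)^{-1}$ to $\ell^2(J)$. A square summable solution is proportional to $\zeta^n$ in every tail. Therefore
\begin{equation}\label{Q}
Q(z)r=\psi|_J,\quad\mbox{where }\psi\in\ell^2(\Gamma'),\quad (z-L'-\zeta1_J)\psi=r .
\end{equation}
Pairing with $\bar\psi$ and taking imaginary parts, we get $\|Q(z)\|\le1/|\im\zeta|$. By Fatou's theorem the weak limit $Q(\lambda+i0)$ exists for almost all $\lambda\in I$. In this limit $\zeta\to e^{-i\kappa}$.

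\begin{deff}
The {\bf Stationary Scattering Matrix} is the operator $S_+(\lambda)=2i\sin\kappa\,Q(\lambda+i0)-1$.
\end{deff}

Since $q=\alpha+\beta$ and $p-e^{-i\kappa}q=2i\sin\kappa\,\alpha$, we have
\begin{equation}\label{out}
\beta=S_+(\lambda)\alpha\quad\Longleftrightarrow\quad q=Q(\lambda+i0)(p-e^{-i\kappa}q).
\end{equation}

Below, the Cauchy transform of a finite positive measure $\mu$ is $m(z)=\int(t-z)^{-1}d\mu(t)$. For real $\lambda$ we write $m(\lambda)$ for $m(\lambda+i0)$. This limit exists almost everywhere, and it is nonzero almost everywhere if $\mu\neq0$. The absolutely continuous part of $\mu$ has density $\pi^{-1}\im m(\lambda)$. A holomorphic function in the upper half-plane with $\im m\ge0$ and $m(z)\sim-c/z$ at infinity is the Cauchy transform of a measure of mass $c$. For these facts and the elementary theory of Jacobi matrices see \cite{T}.

\head{Scattering Theory for Parabolic Graphs}{The Lagrangian Property}

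\begin{deff}
The graph with tails $\Gamma$ is {\bf Parabolic} if there is a nonnegative function $\rho\in\ell^2(J)$ such that $\sum_{j\in\gamma\cap J}\rho_j=\infty$ for every ray $\gamma$.
\end{deff}

This property does not change under subdivision.

\begin{exa}
\rm A finite basis has no rays, so $\Gamma$ is parabolic. Next, let $\Pi_1,\Pi_2,\ldots$ be disjoint finite sets of nests, each of which meets every ray starting at a fixed vertex. Suppose that $c_n=\sum_{l\le n}|\Pi_l|^{-1}\to\infty$. Then $\Gamma$ is parabolic: take $\rho=1/(c_n|\Pi_n|)$ on $\Pi_n$. This covers $\mathbb Z$ and $\mathbb Z^2$ with a tail at every lattice point.

If $\Gamma'$ has bounded valencies and all its vertices are nests, then $\Gamma$ is parabolic iff the simple random walk on $\Gamma'$ is recurrent \cite{HS}. So $\mathbb Z^d$ with a tail at every point is not parabolic for $d\ge3$.
\end{exa}

\begin{theo}
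Let $\Gamma$ be parabolic and let $L$ be admissible. Then $T_\lambda$ is Lagrangian for all nonreal $\lambda$, and for all real $\lambda$ outside a countable union of compact sets of measure zero. If $L$ is bounded, then $S_+(\lambda)=S(\lambda)$ is unitary and symmetric for almost all $\lambda\in I$.
\end{theo}

Proof. Fix a nest $o$ and extend $\rho$ by zero to $\Gamma'$. Let $d(x)$ be the infimum, over the paths from $o$ to $x$, of the sum of $\rho$ over all vertices of the path. The sets $\Omega_\tau=\{x:d(x)<\tau\}$ are finite. Indeed, otherwise K\"onig's lemma would give a ray on which the sum of $\rho$ is at most $\tau$.

We take $\tau>\rho_o$, so that $o\in\Omega_\tau$. If a vertex $j\notin\Omega_\tau$ has a neighbor in $\Omega_\tau$, then
$$\tau\in\Delta_j=(d(j)-\rho_j,\,d(j)]\cap(\rho_o,\infty).$$
The length of $\Delta_j$ is at most $\rho_j$. In particular $\rho_j>0$, so $j$ is a nest.

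Let $G_\tau(\lambda)$ be the inverse of the restriction of the matrix $\lambda+i1_J-L'$ to $\Omega_\tau$. It exists for $\im\lambda>0$. There are only countably many different sets $\Omega_\tau$, so all $G_\tau(\lambda)$ exist also for real $\lambda$ outside a countable set. For $\tau\in\Delta_j$ put
$$v=(b_{xj})_{x\in\Omega_\tau},\qquad g=G_\tau(\lambda)v,\qquad h_{\tau j}(\lambda)=g_o .$$
The rational function $m(\lambda)=-(v,G_\tau(\lambda)v)$ satisfies, for $\im\lambda\ge0$,
$$\im m(\lambda)=\im(\bar g,v)=\im\lambda\,\|g\|^2+\|1_Jg\|^2\ge|h_{\tau j}(\lambda)|^2 .$$
It is therefore the Cauchy transform of a measure of mass $\|v\|^2\le B^2$. Hence
\begin{equation}\label{h}
\int_{\mathbb R}|h_{\tau j}(\lambda)|^2d\lambda\le\pi B^2,\qquad
|h_{\tau j}(\lambda)|^2\le\frac{B^2}{\im\lambda}\quad(\im\lambda>0).
\end{equation}
Put
$$\Theta(\lambda)=\sum_{j\in J}\rho_j\int_{\Delta_j}|h_{\tau j}(\lambda)|^2d\tau .$$
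By (\ref{h}), $\Theta$ is finite in the upper half-plane, and $\int_{\mathbb R}\Theta\,d\lambda\le\pi B^2\|\rho\|^2$. So $\Theta$ is finite almost everywhere on $\mathbb R$.

Take any $\lambda$ with $\im\lambda\ge 0$ for which all $G_\tau(\lambda)$ exist and $\Theta(\lambda)<\infty$. Let $(q,-iq)\in T_\lambda$. The corresponding function satisfies $(\lambda+i1_J-L')\psi=0$. Solving this equation in $\Omega_\tau$, we find
$$q_o=\sum_{j:\ \tau\in\Delta_j}h_{\tau j}(\lambda)q_j\qquad\mbox{for every }\tau>\rho_o .$$
Integrate in $\tau$ and apply the Cauchy--Schwarz inequality twice:
$$\int_{\rho_o}^\infty|q_o|\,d\tau\le\sum_j|q_j|\int_{\Delta_j}|h_{\tau j}(\lambda)|\,d\tau\le\|q\|\,\Theta(\lambda)^{1/2}<\infty .$$
Therefore $q_o=0$. There are countably many nests $o$. By Lemma \ref{crit}, $T_\lambda$ is Lagrangian for all nonreal and almost all real $\lambda$.

For the remaining statements, note that every ray meets $J$. So the components of $\Gamma'\setminus J$ are finite. Let $Z$ be the countable set of eigenvalues of the restrictions of $L'$ to these components. For $\lambda\notin Z$, the value of a solution at a vertex is a linear function of finitely many $q_j$, with coefficients continuous near $\lambda$. This gives the following property.

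$(*)$ If $\lambda_n\to\lambda\notin Z$, then any weak limit of vectors from $T_{\lambda_n}$ lies in $T_\lambda$.

Let $E_{o,N}$ be the set of real $\lambda$ for which $T_\lambda$ contains a vector $(q,-iq)$ with $q_o=1$ and $\|q\|\le N$. We have shown that it is a null set. By $(*)$ and weak compactness its closure lies in $E_{o,N}\cup Z$, so the closure is null as well. By Lemma \ref{crit}, these countably many closed null sets cover all exceptional $\lambda$.

Finally, let $L$ be bounded. Take $\lambda\in I\setminus Z$ such that $T_\lambda$ is Lagrangian and $Q(\lambda+i0)$ exists. Given $\alpha$, put $r=2i\sin\kappa\,\alpha$. By (\ref{Q}), the vector $(Q(z)r,\ r+\zeta Q(z)r)$ lies in $T_z$. Its weak limit as $z\to\lambda+i0$ has amplitudes $(\alpha,S_+\alpha)$ and lies in $T_\lambda$ by $(*)$. Hence $S_+=S$. The theorem is proved.

\head{Escape of the Current along One Ray}{Exceptional Energies}

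We shall construct solutions by perturbing explicit ones. Let $X$ be a countable set with a marked point $o$, and let $s,s'$ be positive functions on $X$. Let $A^0$ and $P$ be matrices with finitely many nonzero entries in each row. Suppose that a function $u$ and a matrix $K$ satisfy
\begin{gather}
(A^0u)_x=0,\qquad (A^0K)_{xy}=\delta_{xy}\qquad(x\ne o),\label{p1}\\
|u_x|\le s_x,\qquad|K_{xy}|\le s_xs'_y,\qquad\sum_{x,y}s'_x|P_{xy}|s_y\le\frac14 .\label{p2}
\end{gather}
For the norm $\sup_x|\psi_x|/s_x$ the operator $KP$ has norm at most $1/4$. So we may define
\begin{equation}\label{neu}
\psi=\sum_{n\ge0}(-KP)^nu=u-KP\psi .
\end{equation}
Then $|\psi|\le\frac43s$, and $(A^0+P)\psi$ vanishes outside $o$.

We fix once and for all a positive function $\sigma\in\ell^2(X)$.

\begin{deff}
A {\bf Ray Model} consists of a sequence $\gamma$ of distinct points $x_0=o,x_1,\ldots$, a real symmetric matrix $A^0$ and a function $u$ supported on $\gamma$, such that:

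1. The nonzero off-diagonal entries of $A^0$ join consecutive points of $\gamma$, and $A^0_{xx}\neq0$ for $x\notin\gamma$.

2. $A^0u=0$ outside $o$, and $A^0_{x_nx_{n+1}}\im(\bar u_{x_n}u_{x_{n+1}})=1$ for all $n$.
\end{deff}

The last expression is a Wronskian, so it is enough to check it for one $n$. For a ray model we put
\begin{equation}\label{K}
K_{x_nx_l}=\frac1{2i}\,\bar u_{x_{\min(n,l)}}u_{x_{\max(n,l)}}\quad(n\ge0,\ l\ge1),\qquad
K_{xx}=\frac1{A^0_{xx}}\quad(x\notin\gamma),
\end{equation}
with all other entries zero, and
\begin{equation}\label{s}
s_x=s'_x=|u_x|\quad(x\in\gamma),\qquad s_x=\sigma_x,\quad s'_x=\frac1{\sigma_x|A^0_{xx}|}\quad(x\notin\gamma).
\end{equation}
This $K$ is the usual Green function of a three-term recurrence. Conditions (\ref{p1}) and the first two inequalities of (\ref{p2}) hold.

\begin{lem}\label{pert}
For a ray model and any $P$ satisfying (\ref{p2}), the function (\ref{neu}) satisfies $\im\big[\bar\psi_o\,((A^0+P)\psi)_o\big]\ge1/2$.
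\end{lem}

Proof. At $x_0$ and $x_1$ we have $\psi=u+c\bar u$, where $c=-\frac1{2i}\sum_{l\ge1}u_{x_l}(P\psi)_{x_l}$. By (\ref{p2}), $|c|\le1/6$. Hence $\im[\bar\psi_o(A^0\psi)_o]=1-|c|^2\ge35/36$. Also $|\psi_o(P\psi)_o|\le(4/3)^2/4=4/9$. The lemma is proved.

\begin{lem}\label{ray}
Let $\gamma=(x_0,x_1,\ldots)$ be a ray starting at a nest. Let bounded coefficients $b>0$ and $V$ be given on its edges and vertices. Let $E\subset I$. Suppose that for $\lambda\in E$ all solutions of the resulting three-term equation at $x_1,x_2,\ldots$ are square summable on $\gamma\cap J$. Then these coefficients extend to a bounded operator $L$, with $b>0$ on all edges, such that $T_\lambda$ is not Lagrangian for any $\lambda\in E$.
\end{lem}

Proof. Put $V=3$ on $\Gamma'\setminus\gamma$. Let $L'_0$ be the matrix with $b=0$ on the edges not in $\gamma$. Then $A^0=\lambda-L'_0$, together with the solution defined by $u_{x_0}=1$ and $u_{x_1}=-i/b_{x_0x_1}$, is a ray model. For each $x$ the weights (\ref{s}) are bounded functions of $\lambda\in I$. So we can choose the remaining coefficients positive, summable, and so small that $P=L_0'-L'$ satisfies (\ref{p2}) for all $\lambda\in I$.

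For $\lambda\in E$ the function (\ref{neu}) has $q\in\ell^2(J)$, and $p$ is supported at $x_0$. By Lemma \ref{pert} its current is nonzero. The lemma is proved.

\begin{theo}
The space $T_\lambda$ is Lagrangian for every admissible $L$ on $\Gamma$ and every complex $\lambda$ if and only if every ray contains an edge joining two nests. If this condition fails, there is a bounded $L$ with $b>0$ for which $T_0$ is not Lagrangian.
\end{theo}

Proof. Let the condition hold. After deleting the edges which join two nests, $\Gamma'$ falls into finite components. Let $\Omega$ be a finite union of them. Let $\im\lambda\ge0$ and $(q,-iq)\in T_\lambda$. Multiply the equation $(\lambda+i1_J-L')\psi=0$ by $\bar\psi$, sum over $\Omega$ and take imaginary parts. All edges leaving $\Omega$ join two nests, so
$$\|1_\Omega q\|^2\le\im\sum_{x\in\Omega,\ y\in\Gamma'\setminus\Omega}b_{xy}\bar\psi_x\psi_y\le B\,\|q\|\,\|1_{J\setminus\Omega}\,q\| .$$
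Letting $\Omega$ exhaust $\Gamma'$ we get $q=0$, and Lemma \ref{crit} applies.

Now let a ray $x_0,x_1,\ldots$ have no edge joining two nests. We may assume that $x_0$ is a nest: if the ray meets $J$, discard an initial piece, and otherwise enter it by a shortest path from $J$. Put $r_n=2^{-n}$ if $x_n\in J$ and $r_n=2^n$ otherwise. On the ray take $V=0$ and $b_{x_nx_{n+1}}=1/(r_nr_{n+1})\le2$. For $\lambda=0$ the solutions on the ray are spanned by $(\pm i)^nr_n$. They are square summable on the nests, and Lemma \ref{ray} applies. The theorem is proved.

\medskip
On subdivided edges we shall use the following classical operators. A {\bf Bernstein--Szeg\H o weight} is a function $w(t)=\sqrt{4-t^2}/R(t)$ on $[-2,2]$, where $R$ is a polynomial positive on this segment. Its Jacobi matrix has positive off-diagonal entries and norm at most 2. Outside a finite piece it is free, that is, $b=1$ and $V=0$ (see \cite{Sz}, \S2.6).

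We define the {\bf half-line of $w$}, with vertices $0,1,2,\ldots$, by placing this matrix on the vertices $1,2,\ldots$ and putting $b_{01}=(\int w)^{1/2}$. Let $m$ be the Cauchy transform of $w$. For $\im z>0$, the square summable solution of the equation at the vertices $1,2,\ldots$ with $f_0=1$ has $b_{01}f_1=-m(z)$. The function $m$ is continuous up to $I$. So for every $\lambda\in I$ we obtain a solution with
\begin{equation}\label{jost}
f_0=1,\quad b_{01}f_1=-m(\lambda),\quad f_n=c(\lambda)e^{-in\kappa}\ \ (n\ge n_0),\quad |c|^2\sin\kappa=\im m=\pi w .
\end{equation}
Here $n_0\geq1$ is such that the coefficients are free from $n_0$ on, and $c$ is continuous. The last relation is the constancy of the Wronskian of $f$ and $\bar f$.

\begin{theo}
Let the basis be infinite, and let $E\subset I$ be a countable union of compact sets of measure zero. Then on some subdivision there is a bounded $L$ with $b>0$ such that $T_\lambda$ is not Lagrangian for any $\lambda\in E$.
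\end{theo}

Proof. Write $E$ as an increasing union of compact sets $C_n$. Take a ray $y_0,y_1,\ldots$ starting at a nest, and put $V=0$ at its vertices. We subdivide its edges one after another, each into a path whose first coefficient is 1. Let $u$ be the solution on the new ray whose first two values are $1$ and $-i$.

Suppose that this has been done up to $y_{n-1}$. The values of $u$ at $y_{n-1}$ and at the next vertex are then known polynomials in $\lambda$. Write them as $a+a'$ and $ae^{i\kappa}+a'e^{-i\kappa}$. On $C_n$ we have $|a|+|a'|\le\Lambda_n$ for some constant $\Lambda_n$. Since $C_n$ is a compact null set, the Weierstrass theorem gives a Bernstein--Szeg\H o weight with $\int w\le1$ and $\pi w\ge4^n\Lambda_n^2$ on $C_n$.

Replace the edge $y_{n-1}y_n$ by the piece $[0,N]$ of the half-line of $w$, where $N>n_0$. Place the vertex $0$ at $y_n$ and the vertex $N$ at $y_{n-1}$. On this piece $u=af/f_N+a'\bar f/\bar f_N$. By (\ref{jost}),
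$$|u_{y_n}|\le\Lambda_n/|c|\le2^{-n}\qquad(\lambda\in C_n).$$
All coefficients are bounded by 2. For $\lambda\in E$ the solutions $u$ and $\bar u$ form a basis and are square summable on the nests. Lemma \ref{ray} applies, and the theorem is proved.

\head{Nonparabolic Graphs}{Failure of Unitarity}

\begin{theo}
Suppose that $\Gamma$ is not parabolic. Then on some subdivision there is a bounded operator $L$ with $b>0$ such that, for almost every $\lambda\in I$, the space $T_\lambda$ contains a vector with
$$\beta=S_+(\lambda)\alpha,\qquad\|\beta\|<\|\alpha\| .$$
In particular, for almost every $\lambda\in I$ the space $T_\lambda$ is not Lagrangian and $S_+(\lambda)$ is not unitary.
\end{theo}

Proof. By (\ref{cur}), we need a vector of $T_\lambda$ which has positive current and satisfies (\ref{out}).

\medskip
{\bf 1. A ray avoiding the nests.} Suppose first that $\Gamma'\setminus J$ has an infinite component. Then there is a ray $\gamma$ whose only nest is its initial vertex $o$. Let $L'_0$ have $b=2$, $V=0$ on $\gamma$, and $b=0$, $V=3$ elsewhere.

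In the rectangle $|\re z|\le2$, $0\le\im z\le1$ write $z=2(\xi+\xi^{-1})$ with $|\xi|\le1$ and $\im\xi<0$. The nonzero entries of $(z-L_0')^{-1}$ are $(\xi^{|n-l|}-\xi^{n+l+2})/(2\xi^{-1}-2\xi)$ on $\gamma$, and $1/(z-3)$ on the rest of the diagonal. They are continuous and uniformly bounded in the rectangle.

Give the other edges positive coefficients with a small enough sum. By the Neumann series, the values of $\psi(z)=(z-L')^{-1}\delta_o$ are also continuous and uniformly bounded in the rectangle. Moreover $\psi_o$ is close to $\xi/2$, and $|\psi_x|\le{\rm const}\sum_{y\in\Gamma'} b_{xy}$ for $x\notin\gamma$. So $q(z)=\psi(z)|_J$ is continuous with values in $\ell^2(J)$.

For $\lambda\in I$ the vector $(q(\lambda),\delta_o)\in T_\lambda$ has current $-\im\psi_o>0$. By (\ref{Q}) we have $q(z)=Q(z)(\delta_o-\zeta q(z))$, and (\ref{out}) follows in the limit.

From now on all components of $\Gamma'\setminus J$ are finite. We denote by $X$ the set of vertices of the original basis, and we fix a nest $o$.

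\medskip
{\bf 2. A ray for every energy.} By Lemma \ref{rays} of the Appendix, there is a probability measure on the rays from $o$ for which the probabilities of visiting the nests are square summable. Divide $I$ into intervals according to the probabilities of the first step, divide these according to the second step, and so on. We obtain a measurable family of rays $\gamma(\lambda)$ from $o$ such that the sets $E_x=\{\lambda\in I:x\in\gamma(\lambda)\}$ satisfy
\begin{equation}\label{energy}
\int_I\ \sum_{j\in\gamma(\lambda)\cap J}|E_j|\,d\lambda=\sum_{j\in J}|E_j|^2<\infty .
\end{equation}
We shall make the wave of energy $\lambda$ travel along $\gamma(\lambda)$ without reflection, with $|\psi_j|^2$ of order at most $|E_j|$ at the nests.

If $|E_x|>0$, put
$$F_x(z)=\exp\Big(\frac12\int_{E_x}\frac{dt}{t-z}\Big),\qquad G_x=\frac{F_x-F_x^{-1}}{|E_x|}.$$
In the upper half-plane $0<\arg F_x<\pi/2$, so $\im G_x>0$. The function $G_x$ is holomorphic outside $[-2,2]$, real on the rest of the real axis, and asymptotic to $-1/z$. So it is the Cauchy transform of a probability measure on $[-2,2]$.

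Almost everywhere on $E_x$ we have $F_x=ie^h$ with $h$ real, and hence $G_x=2i\cosh h/|E_x|$. Almost everywhere outside $E_x$ the value of $G_x$ is real and nonzero.

We define the potential $V_x$, an auxiliary real number $U_x$, and a measure $\mu_x$ on $[-2,2]$ with Cauchy transform $m_x$:

a) If $|E_x|=0$, then $V_x=3$, $U_x=0$, $\mu_x=0$.

b) If $|E_x|>0$ and $x\in J$, then $V_x=0$, $U_x=\lambda$, $m_x=G_x$.

c) If $|E_x|>0$ and $x\notin J$, then $U_x=0$ and $z-V_x+m_x(z)=-1/G_x(z)$. This is the first step of the continued fraction of $G_x$. Thus $|V_x|\le2$, and $\mu_x$ has mass at most 4.

The function $U$ is supported on the nests and is not a part of the operator. Put $D_x=\lambda-V_x-U_x+m_x(\lambda)$. For almost every $\lambda\in I$ we have
\begin{equation}\label{D}
\begin{array}{ll}
D_x=2iY_x,\quad Y_x>0&\mbox{for }x\in\gamma(\lambda),\\
Y_j\ge1/|E_j|&\mbox{for }j\in\gamma(\lambda)\cap J,\\
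D_x\in\mathbb R\setminus\{0\}&\mbox{for }x\notin\gamma(\lambda).
\end{array}
\end{equation}

We now distribute $\mu_x$ among the edges $e$ at $x$. Let $\mu_{x,e}$ have density $Y_x(\lambda)/\pi$ where $e\subset\gamma(\lambda)$, and density zero elsewhere. Add the singular part of $\mu_x$, if there is one, to one of these measures. A ray through $x\ne o$ uses exactly two edges at $x$. So the Cauchy transforms $m_{x,e}$ of these measures satisfy, almost everywhere,
\begin{equation}\label{split}
\sum_{e\ni x}m_{x,e}=m_x\quad(x\ne o),\qquad
\im m_{x,e}(\lambda)=\begin{cases}Y_x,&e\subset\gamma(\lambda),\\0,&\mbox{otherwise.}\end{cases}
\end{equation}
At every vertex, including $o$, the total mass of the measures $\mu_{x,e}$ is at most 4.

\medskip
{\bf 3. Long edges.} For numbers $m_1,m_2$ with imaginary parts $Y_1,Y_2\ge0$, and for $\omega^2\ne1$, put
$$M(m_1,m_2,\omega)=\begin{pmatrix}m_1&0\\0&m_2\end{pmatrix}
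+\frac{2i\omega}{1-\omega^2}\begin{pmatrix}\omega Y_1&-\sqrt{Y_1Y_2}\\-\sqrt{Y_1Y_2}&\omega Y_2\end{pmatrix}.$$
If $\omega=e^{-i\Phi}$ with $\Phi$ real, the scalar factor equals $1/\sin\Phi$ and the matrix $M$ is real. For $Y_1,Y_2>0$, direct multiplication gives
\begin{equation}\label{wave}
M\binom{\psi_1}{\psi_2}=\binom{m_1\psi_1}{\bar m_2\psi_2}\qquad\mbox{if }\ \sqrt{Y_2}\,\psi_2=\omega\sqrt{Y_1}\,\psi_1 .
\end{equation}
We call such a pair a wave going from the end 1 to the end 2. The same formula holds with the ends exchanged.

Take two Bernstein--Szeg\H o weights, with the quantities $m_1,c_1$ and $m_2,c_2$ of (\ref{jost}). Glue their half-lines along the free parts into a path $0,1,\ldots,N$, with $N$ large. The first half-line starts at $0$, and the second starts at $N$ and runs backwards. We call this path a {\bf long edge}.

Continue the solution $f$ of the first half-line along the whole path. Comparing in the free part, we see that on the second half-line it equals $c_1e^{-iN\kappa}/\bar c_2$ times the complex conjugate of the solution (\ref{jost}) of that half-line. Hence
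$$f_0=1,\qquad f_N=\omega\sqrt{Y_1/Y_2},\qquad\omega=e^{-i\Phi}=e^{-iN\kappa}\frac{c_1c_2}{|c_1c_2|}.$$
The terms which the path contributes to $(\lambda-L')f$ at its two ends are $-b_{01}f_1=m_1f_0$ and $-b_{N-1,N}f_{N-1}=\bar m_2f_N$.

If $\omega^2=1$, then $\im f$ is a nonzero solution vanishing at both ends. This happens for only finitely many $\lambda$. Otherwise the end values of $f$ and $\bar f$ are linearly independent. Comparing with (\ref{wave}), we conclude: {\bf any end values extend uniquely to a solution inside the long edge, and its contributions at the ends are given by the matrix $M(m_1,m_2,\omega)$.}

We shall also need the {\bf cut edge}, in which the two half-lines are left infinite and are not glued. If we take multiples of the solutions (\ref{jost}) on them, the contributions are given by $M(m_1,m_2,0)$.

\medskip
{\bf 4. The model.} Fix $\lambda$ satisfying (\ref{D}) and (\ref{split}). To every edge $e$ assign a number $\omega_e$, which is either zero or unimodular and different from $\pm1$. Define a matrix on $X$ by
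$$A^0=\lambda-V-U+\sum_{e=xy}M(m_{x,e},m_{y,e},\omega_e),$$
where each block is placed in the rows and columns $x,y$. By (\ref{split}), the blocks of the edges not in $\gamma(\lambda)$ are diagonal, and $A^0_{xx}=D_x$ for $x\notin\gamma(\lambda)$.

Let $\gamma(\lambda)=(x_0,x_1,\ldots)$. Let $\omega(n,l)$ be the product of the numbers $\omega_e$ over the edges of this ray between $x_n$ and $x_l$. Put
$$u_{x_n}=\frac{\omega(0,n)}{\sqrt{Y_{x_n}}},\qquad
K_{x_nx_l}=\frac{\omega(n,l)}{2i\sqrt{Y_{x_n}Y_{x_l}}}\quad(l\ge1),\qquad K_{xx}=\frac1{D_x}\quad(x\notin\gamma(\lambda)),$$
and let all other values be zero.

Then (\ref{p1}) holds. Indeed, $u$ is a wave on every edge of the ray, going away from $x_0$. Likewise the column $x_l$ of $K$ is a wave going away from $x_l$ in both directions. Suppose that a wave passes through a vertex $x\ne o$. By (\ref{wave}), on the edge by which it arrives, $m_{x,e}$ is replaced by $\bar m_{x,e}=m_{x,e}-2iY_x$. So $A^0$ multiplies its value at $x$ by $D_x-2iY_x=0$. At the source $x_l$ nothing is replaced, and we get $D_{x_l}K_{x_lx_l}=1$.

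If all $\omega_e$ are unimodular, then $A^0$ is real. On an edge $xy$ of the ray we then have $A^0_{xy}=-\sqrt{Y_xY_y}/\sin\Phi$ and $\im(\bar u_xu_y)=-\sin\Phi/\sqrt{Y_xY_y}$. So this is a ray model, and $K$ agrees with (\ref{K}).

The weights (\ref{s}) of this model do not depend on the numbers $\omega_e$. They also bound $u$ and $K$ as in (\ref{p2}) when some $\omega_e$ are zero. They are measurable functions of $\lambda$, finite almost everywhere. By (\ref{energy}) and (\ref{D}),
\begin{equation}\label{l2}
\sum_{j\in J}s_j^2\le\|\sigma\|^2+\sum_{j\in\gamma(\lambda)\cap J}|E_j|<\infty\qquad\mbox{for almost all }\lambda .
\end{equation}

\medskip
{\bf 5. The operator.} Enumerate the edges of $\Gamma'$ by $k=1,2,\ldots$. We replace the $k$-th edge $e=xy$ by a long edge whose two weights have Cauchy transforms $\tilde m_{x,e}$ and $\tilde m_{y,e}$. Put
$$\begin{aligned}\eta_k={}&2|\tilde m_{x,e}-m_{x,e}|+2|\tilde m_{y,e}-m_{y,e}|\\
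&+\Big|\sqrt{\im\tilde m_{x,e}\im\tilde m_{y,e}}-\sqrt{\im m_{x,e}\im m_{y,e}}\Big|.\end{aligned}$$
By Lemma \ref{appr} of the Appendix we can choose the two weights with the following properties. Their masses exceed those of $\mu_{x,e}$ and $\mu_{y,e}$ by at most $2^{-k}$, and
$$\eta_k\,(s_x+s_y)(s'_x+s'_y)\le4^{-k}$$
outside a set of measure $2^{-k}$.

Next we choose the length $N$. By the Riemann--Lebesgue lemma, the distribution of $\omega_e(\lambda)=e^{-i\Phi_k}$ becomes uniform on the circle as $N\to\infty$. So for large $N$ we have $|\sin\Phi_k|\ge2^{-k}$ outside a set of measure $4\cdot2^{-k}$.

This defines the subdivision and the operator $L$. At every vertex of $X$, the squares of the adjacent coefficients in the basis have sum at most 5. The new vertices have valency 2, and all other coefficients are bounded by 3. Hence $L$ is bounded.

The entries of the real symmetric block
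$$P_k=M(\tilde m_{x,e},\tilde m_{y,e},\omega_e)-M(m_{x,e},m_{y,e},\omega_e)$$
are at most $\eta_k/|\sin\Phi_k|$ in absolute value. The same bound holds if $\omega_e$ is replaced by zero in both terms. By the Borel--Cantelli lemma, for almost every $\lambda$ there is a least $k_0=k_0(\lambda)\ge0$ such that
\begin{equation}\label{k0}
\sum_{k>k_0}\frac{\eta_k\,(s_x+s_y)(s'_x+s'_y)}{|\sin\Phi_k|}\le\frac14 ,
\end{equation}
where $x,y$ are the ends of the $k$-th edge.

Put $P=\sum_{k>k_0}P_k$ and $P'=\sum_{k\le k_0}P_k$. Define $\psi$ on $X$ by (\ref{neu}), and extend it as a solution into the long edges. By Step 3, the function $g=(\lambda-L'-U)\psi$ vanishes at the new vertices. On $X$ it equals
$$g=(A^0+P+P')\psi=((A^0+P)\psi)_o\,\delta_o+P'\psi .$$
So $g$ has finite support. Since $P'$ is real and symmetric, Lemma \ref{pert} gives $\im(\bar\psi,g)\ge1/2$.

The components of the subdivided basis without the nests are still finite. We exclude the countable set of their eigenvalues. Solving in the components which meet the support of $g$, we find a finitely supported $\phi$ which vanishes on $J$ and satisfies $(\lambda-L')\phi=g$ outside $J$. Then $\chi=\psi-\phi$ is a solution with data
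$$q=\psi|_J,\qquad p=Uq+g-(\lambda-L')\phi .$$
By (\ref{l2}) this vector lies in $H$, and hence in $T_\lambda$. The matrix $A=\lambda-L'-U$ is real and symmetric, so
$$(\bar q,p)=(\bar q,Uq)+(\bar\psi,g)-2\re(\bar\phi,g)+(\bar\phi,A\phi).$$
Only the second term can be nonreal. Thus the current is at least $1/2$.

\medskip
{\bf 6. Limiting absorption.} It remains to check (\ref{out}). Let $L_n$ be the operator in which all edges with numbers $k>n$ are cut. Let $Q_n(z)$ be the compression of its resolvent to $\ell^2(J)$. As before, $\|Q_n(z)\|\le1/|\im\zeta|$.

The operators $L_n$ are uniformly bounded, and for large $n$ they coincide with $L$ on any given ball. By polynomial approximation of the resolvent, $Q_n(z)\to Q(z)$ entrywise for $\im z>0$. If uniformly bounded holomorphic functions in a rectangle converge pointwise, their boundary values converge weakly. Therefore
\begin{equation}\label{weak}
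Q_n(\,\cdot+i0)\to Q(\,\cdot+i0)\quad\mbox{weakly, as operators in }L^2(C;\ell^2(J)),
\end{equation}
for every compact set $C\subset I$.

Repeat the construction of Step 5 with the same $k_0$, but with $\omega_e=0$ for the edges with numbers $k>n$. Each entry of $u$, $K$ and $P$ is unchanged for large $n$. The series (\ref{neu}) is dominated uniformly in $n$, by (\ref{k0}). So the new functions $\psi^n$ tend to $\psi$ pointwise on $X$, and $|\psi^n|\le\frac43s$. The functions $g^n$ are supported in a fixed finite set and tend to $g$. For large $n$ the cutting does not affect the components meeting this set, so $\phi^n\to\phi$. By (\ref{l2}), $(q^n,p^n)\to(q,p)$ in the norm of $H$.

Every component of the graph of $L_n$ is a finite graph with finitely many half-lines. Eliminating the half-lines from $z-L_n$ leaves a finite matrix $\mathcal A(z)$. In it a tail contributes $-\zeta$, and a half of a cut edge contributes $\tilde m_{x,e}(z)$. This matrix is continuous up to $I$. Its inverse is a block of the resolvent, and so has finite boundary values almost everywhere. By construction, $\mathcal A(\lambda)\chi^n=p^n-e^{-i\kappa}q^n$ on each component. Hence, for almost all $\lambda$ and all large $n$,
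$$q^n=Q_n(\lambda+i0)(p^n-e^{-i\kappa}q^n).$$

All our functions are measurable in $\lambda$. By Egorov's theorem, $I$ is covered up to a null set by countably many compact sets $C$ on which $(q^n,p^n)$ is defined for all large $n$ and converges uniformly to a bounded limit. On each such $C$ we pass to the limit using (\ref{weak}), and obtain (\ref{out}). The theorem is proved.

\medskip
Theorems 1 and 4 together give the criterion announced in the Introduction.

\begin{corr}
For a graph with tails $\Gamma$ the following are equivalent.

1. $\Gamma$ is parabolic.

2. For every admissible operator on every subdivision, $T_\lambda$ is Lagrangian for almost all real $\lambda$.

3. For every bounded operator on every subdivision, $S_+(\lambda)$ is unitary for almost all $\lambda\in I$.

4. For every bounded operator with $b>0$ on every subdivision, $S_+(\lambda)$ is unitary on some set of positive measure.
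\end{corr}

\begin{rema}
\rm Subdivisions cannot be omitted from this statement. The lattice $\mathbb Z^3$ with a tail at every point is not parabolic, but before subdivision it satisfies the condition of Theorem 2. We do not give a criterion for the almost everywhere property on one fixed subdivision. Our counterexamples also use variable coefficients $b$, as the definition in \cite{N99} allows. We have not decided whether $b=1$ suffices when the valencies are bounded.
\end{rema}

\head{Appendix: Two Lemmas}{1. Random rays. 2. Cauchy transforms}

1. The first lemma is the standard duality for extremal length (compare \cite{D,HS}). We include the proof because only the nests are counted here.

\begin{lem}\label{rays}
If $\Gamma$ is not parabolic, there is a probability measure on the rays from $o$ such that the probabilities $\theta_j$ of visiting $j$ satisfy $\sum_{j\in J}\theta_j^2<\infty$.
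\end{lem}

Proof. Consider the simple paths $\gamma$ with $n$ edges starting at $o$. They form a finite set, which is nonempty because the basis is infinite. Let $\theta^n$ be the point of least $\ell^2$-norm in the convex hull of their indicator functions $1_{\gamma\cap J}$. Then $(\theta^n,1_{\gamma\cap J})\ge\|\theta^n\|^2$ for each such $\gamma$.

Suppose that the norms $\|\theta^n\|$ are unbounded. Choose a subsequence along which $\sum\|\theta^n\|^{-1}<\infty$, and put $\rho=\sum\theta^n/\|\theta^n\|^2$ along it. Then $\rho\in\ell^2(J)$, and $\rho$ has infinite sum on every ray from $o$. Every ray eventually coincides with a ray from $o$, so $\Gamma$ would be parabolic.

Thus the norms are bounded. Each $\theta^n$ is the vector of visiting probabilities of a random path of length $n$. Pass to a subsequence along which the distribution of the first $l$ steps converges for every $l$. The limits define a probability measure on rays with $\theta_j\le\liminf\theta^n_j$. Fatou's lemma finishes the proof.

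\medskip
2. The second lemma rests on the weak type inequality of Kolmogorov and Loomis \cite{L}. For a finite real measure $\nu$ with Cauchy transform $m$, the set of real $\lambda$ with $|m(\lambda)|>\varepsilon$ has measure at most ${\rm const}\,\|\nu\|/\varepsilon$, where $\|\nu\|$ is the total variation.

\begin{lem}\label{appr}
For every finite measure $\mu\ge0$ on $[-2,2]$ there are Bernstein--Szeg\H o weights whose masses tend to the mass of $\mu$, and whose Cauchy transforms tend to that of $\mu$ in measure on $I$.
\end{lem}

Proof. By the Weierstrass theorem, these weights are dense among the nonnegative functions in $L^1[-2,2]$. With the weak type inequality, this proves the lemma for absolutely continuous $\mu$. So it is enough to approximate a general $\mu$, in the same sense, by absolutely continuous measures on $[-2,2]$.

Atoms at $\pm2$ can be moved slightly inside, so we may assume that there are none. The convolution of $\mu$ with the Poisson kernel at height $\varepsilon$ is absolutely continuous. Its Cauchy transform is $m(\lambda+i\varepsilon)$, which tends to $m(\lambda)$ almost everywhere. Its mass outside $[-2,2]$ tends to zero, and by the weak type inequality this part may be discarded. The lemma is proved.

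\end{document}
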